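\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\id}{\mathrm{id}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}

\begin{document}
\title{Derived equivalence and the canonical ring of the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

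\begin{abstract}
We prove that the canonical ring of the universal cover of a smooth complex projective variety is a derived invariant once a Euclidean factor is split off. No factor is needed when the topological Euler characteristic is nonzero. We deduce invariance theorems for holomorphic convexity, for the relative canonical ring of the Shafarevich morphism, and for the canonical rings of finite \'etale covers. This extends a theorem of Caucci, Lombardi and Pareschi from the Albanese map to the whole fundamental group, and from positive to all powers of the canonical bundle.
\end{abstract}
\maketitle

\section{Introduction}

We ask how much the derived category $D(X)$ of a smooth complex projective variety remembers about pluricanonical forms on the covers of $X$. For a complex manifold $M$ and a proper holomorphic map $h\colon M\to S$, put
\[
R(M)=\bigoplus_{m\in\ZZ}H^0(M,\omega_M^{m}),\qquad
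\cR(h)=\bigoplus_{m\in\ZZ}h_*\omega_M^{m}.
\]
We call these the canonical ring and the relative canonical ring, although negative degrees are included.

Orlov showed that $D(X)$ determines $R(X)$ (\cite[\S2.1]{Or}). Caucci, Lombardi and Pareschi proved a relative version for the Albanese map $a_X$ (\cite[Theorem C]{CLP}). If $D(X)\cong D(Y)$, then in positive degrees $\cR(a_X)$ and $\cR(a_Y)$ come from a single algebra on a common quotient of $\Alb X$ and $\Alb Y$, by pulling back and twisting with torsion line bundles. They also proved the invariance of the paracanonical ring, which is made of the pluricanonical forms with coefficients in $\Pic^0X$. These results involve only abelian covers of $X$. Here we treat the universal cover $\wt X$.

By a \emph{fibration} we mean a proper surjective holomorphic map with connected fibers.

\begin{theoremalpha}\label{A}
Let $X$ and $Y$ be smooth complex projective varieties with $D(X)\cong D(Y)$. There are integers $d_X,d_Y\ge0$ and biholomorphisms
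\[
\wt X\cong\C^{d_X}\times X^\flat,\qquad \wt Y\cong\C^{d_Y}\times Y^\flat
\]
with the following properties.
\begin{itemize}
\item[(a)] There are a complex manifold $Z^\flat$ and fibrations $X^\flat\leftarrow Z^\flat\to Y^\flat$ under which $\omega_{X^\flat}$ and $\omega_{Y^\flat}$ have isomorphic pullbacks.
\item[(b)] There are isomorphisms of graded algebras
\[
R(X^\flat)\cong R(Y^\flat),\qquad
R(\wt X\times\C^{d_Y})\cong R(\wt Y\times\C^{d_X}).
\]
\item[(c)] If the topological Euler characteristic $e(X)$ is nonzero, then $d_X=d_Y=0$. In this case $\pi_1(X)$ and $\pi_1(Y)$ have a common quotient $\Gamma$ by finite normal subgroups, both act on the canonical rings through $\Gamma$, and $R(\wt X)\cong R(\wt Y)$ equivariantly.
\end{itemize}
\end{theoremalpha}

The Euclidean factors play the role of the kernels of the two quotient maps in \cite{CLP}. The finite subgroups in (c) cannot be omitted, since the fundamental group is not a derived invariant (\cite{Sch}). We do not prove that $d_X=d_Y$ when $e(X)=0$. That equality would settle part of a question of Huybrechts and Nieper-Wisskirchen (see \S\ref{question}). None of the following results needs it.

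\smallskip\noindent\textbf{The Shafarevich relative canonical ring.}
A \emph{reduction} of a complex manifold is a fibration onto a normal complex space without compact analytic subsets of positive dimension. It is unique if it exists. The reduction of $\wt X$ is the lift of the Shafarevich morphism of $X$ (\cite{Ko1}), the non-abelian counterpart of the Albanese map. Moreover, $\wt X$ is holomorphically convex exactly when it has a reduction onto a Stein space. Shafarevich's conjecture predicted that this always happens, but a counterexample has been announced in \cite{OAI}.

\begin{theoremalpha}\label{B}
In the setting of Theorem \ref{A}:
\begin{itemize}
\item[(a)] $\wt X$ has a reduction, resp.\ is holomorphically convex, if and only if the same holds for $\wt Y$.
\item[(b)] If the reductions exist, they have the form $r_X\colon\wt X\to\C^{d_X}\times S$ and $r_Y\colon\wt Y\to\C^{d_Y}\times S$ for one space $S$. The algebras $\cR(r_X)$ and $\cR(r_Y)$ are the pullbacks of one graded $\OO_S$-algebra.
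\end{itemize}
\end{theoremalpha}

\noindent\textbf{Flat bundles and finite covers.}
Let $R_b(\wt X)\subset R(\wt X)$ be the subring of forms which are bounded for a metric pulled back from $X$. This ring is invariant with no Euclidean correction and no hypothesis on $e(X)$.

\begin{theoremalpha}\label{C}
Assume that $D(X)\cong D(Y)$.
\begin{itemize}
\item[(a)] There is an isomorphism of graded algebras $R_b(\wt X)\cong R_b(\wt Y)$ which identifies the groups of automorphisms induced by $\pi_1(X)$ and $\pi_1(Y)$.
\item[(b)] For every connected finite \'etale cover $X'\to X$ there is a connected finite \'etale cover $Y'\to Y$ with $R(X')\cong R(Y')$.
\item[(c)] The irreducible unitary flat bundles $V$ on $X$ with $H^0(X,\omega_X^m\otimes V)\ne0$ for some $m\in\ZZ$ are in bijection with the analogous bundles $V'$ on $Y$. The bijection preserves ranks, and $H^0(X,\omega_X^m\otimes V)\cong H^0(Y,\omega_Y^m\otimes V')$ for all $m\in\ZZ$.
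\end{itemize}
\end{theoremalpha}

\noindent\textbf{The Albanese map.}
In the abelian case our method gives the following form of the main theorem of \cite{CLP}, valid in all degrees. We write $P_\alpha$ and $Q_\beta$ for the line bundles parametrized by $\Pic^0X$ and $\Pic^0Y$, and $\varphi$ for the Rouquier isomorphism (\S\ref{equiv}).

\begin{theoremalpha}\label{D}
Assume that $D(X)\cong D(Y)$. There are quotient maps $p_X\colon\Alb X\to A$ and $p_Y\colon\Alb Y\to A$ with connected isogenous kernels, a finite subgroup $H\subset\Pic^0X$ which $\varphi$ carries into $\Pic^0Y$, and a $(\ZZ\times H)$-graded $\OO_A$-algebra $\U$, such that, as algebras,
\[
\cR(a_X)\cong\bigoplus_{m\in\ZZ,\ \alpha\in H}p_X^*\U_{m,\alpha}\otimes P_\alpha,
\qquad
\cR(a_Y)\cong\bigoplus_{m\in\ZZ,\ \alpha\in H}p_Y^*\U_{m,\alpha}\otimes Q_{\varphi(\alpha)}.
\]
\end{theoremalpha}

We now describe the proofs. The paper \cite{CLP} rests on the Rouquier isomorphism, as do the results on $H_1$ in \cite{PS} and on irregular fibrations in \cite{Lo,CL}. That isomorphism says how an equivalence commutes with tensoring by elements of $\Pic^0X$. It has no analogue for general flat bundles, even those of rank one (\S\ref{enriques}).

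Instead, in \S\ref{roofsec} we use the kernel of the equivalence to construct a smooth projective variety $Z$ with fibrations $X\leftarrow Z\to Y$. The two canonical bundles have the same pullback to $Z$, and the general fibers have trivial canonical bundle. This refines Kawamata's study of the support of the kernel (\cite{Ka}) by means of Campana's quotient theorem. Related results over the canonical model are due to Toda \cite{To} and Lieblich--Olsson \cite{LO}.

The general fibers also carry a $K$-theory class of Euler characteristic one. In \S\ref{flatsec} we combine this with arguments of Esnault--Levine--Wittenberg \cite{ELW} and Nori \cite{No} to control the fundamental groups, and we prove Theorem \ref{C}. In \S\ref{splitsec} we account for the remaining part of $\pi_1(X)$ by an abelian scheme acting rationally on a finite cover of $X$. We show that its vector fields have no poles and split $\wt X$. This gives Theorems \ref{A} and \ref{B}. Theorem \ref{D} is proved in \S\ref{albsec}.

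\section{Background material}

\subsection{Derived equivalences}\label{equiv}
Throughout, $X$ and $Y$ are connected smooth complex projective varieties, and $\Phi\colon D(X)\to D(Y)$ is a $\C$-linear exact equivalence. Let $\E\in D(X\times Y)$ be its kernel, let $p,q$ be the projections of $X\times Y$, and put $W=\Supp\E$. We use the following facts from \cite[Chapters 5--7]{Huy}.
\begin{itemize}
\item The kernel $\E$ also defines an equivalence $D(Y)\to D(X)$, so the roles of $X$ and $Y$ are symmetric. This equivalence sends $\OO_y$ to the derived restriction $\E_y$. Hence $\mathrm{End}(\E_y)=\C$, and $\E_y\cong\E_{y'}$ only if $y=y'$.
\item Both projections of $W$ are surjective with connected fibers, and the fiber $W_y$ is $\Supp\E_y$.
\item We have $\E\otimes p^*\omega_X\cong\E\otimes q^*\omega_Y$ and $e(X)=e(Y)$.
\end{itemize}
Only in \S\ref{albsec} do we use the Rouquier isomorphism $\varphi\colon\Aut^0X\times\Pic^0X\to\Aut^0Y\times\Pic^0Y$. By \cite[Lemma 3.1]{PS}, $\varphi(t,\alpha)=(h,\beta)$ if and only if
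\begin{equation}\label{ps}
p^*P_\alpha\otimes(t\times\id)^*\E\cong q^*Q_\beta\otimes(\id\times h)_*\E .
\end{equation}
When $t$ and $h$ are identities we write $\beta=\varphi(\alpha)$.

\subsection{Fibrations}\label{fib}
A fibration $u\colon Z\to M$ from a complex manifold onto a normal space satisfies $u_*\OO_Z=\OO_M$. Hence $u_*u^*V=V$ for a vector bundle $V$, and a holomorphic map which is constant on the fibers of $u$ factors through $u$. By Stein factorization, a proper map of connected manifolds is a fibration as soon as its fibers outside a proper analytic subset are nonempty and connected.

We also use a form of Zariski's main theorem: a closed subset of $T\times M$ which is proper and bijective over a smooth variety $M$ is the graph of a morphism $M\to T$.

\begin{theorem}[Campana \cite{Ca}; see {\cite[IV.4.16]{Ko2}}]\label{campana}
Let $X$ be a normal projective variety, covered by a family of connected closed subsets parametrized by a projective variety. Call two points equivalent if a chain of members of the family joins them. Then there are a dense open set $X^0\subset X$ and a proper surjective morphism $X^0\to B$ each of whose fibers is an equivalence class.
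\end{theorem}

\subsection{Varieties with torsion canonical bundle}\label{BB}
Let $F$ be smooth and projective, with $\omega_F$ of finite order $r$. Its \emph{canonical cover} is the connected cyclic \'etale cover of degree $r$ which trivializes $\omega_F$. By the decomposition theorem and the Bochner principle (\cite{Be}):
\begin{itemize}
\item the universal cover of $F$ is the product of an affine space and a compact manifold;
\item $\pi_1(F)$ is finitely generated and virtually abelian;
\item $\Aut^0F\to\Alb F$ is an isogeny of abelian varieties.
\end{itemize}

\subsection{Abelian schemes}\label{absch}
Let $T$ be a smooth complex variety.
\begin{itemize}
\item[(i)] For an abelian scheme $\A\to T$, the local system $H_1(\A_t,\QQ)$ is semisimple. The projector onto a sum of its isotypic components is a morphism of variations of Hodge structure, so it is induced by an element of $\mathrm{End}_T(\A)\otimes\QQ$ (\cite[\S\S4.2, 4.4]{De}).
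\item[(ii)] A polarized abelian scheme over a dense open subset of $T$ extends to $T$ if its monodromy factors through $\pi_1(T)$ (\cite[\S4]{Gr}).
\item[(iii)] A rational section of an abelian scheme over $T$ is regular (\cite[8.4, Corollary 6]{BLR}).
\end{itemize}

\section{A correspondence preserving the canonical bundle}\label{roofsec}

\subsection{Preliminary lemma}\label{spectral}
A \emph{matched pair} consists of line bundles $L$ on $X$ and $M$ on $Y$ together with an isomorphism
\[
\lambda\colon\E\otimes p^*L\longrightarrow\E\otimes q^*M .
\]
We fix Hermitian metrics on $L$ and $M$. Let $\pi\colon P\to X\times Y$ be the $\C^*$-bundle of triples $(x,y,\theta)$, where $\theta\colon L(x)\to M(y)$ is an isomorphism. Then $\theta^{-1}\lambda$ is an automorphism of $\pi^*\E$. Let $\mathcal K$ be the cone of $\theta^{-1}\lambda-1$, and put $\Sigma=\Supp\mathcal K$.

\begin{lemma}\label{spec}
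\begin{itemize}
\item[(a)] A point $(x,y,\theta)$ lies in $\Sigma$ if and only if $\theta$ is an eigenvalue of $\lambda$ on the cohomology of the derived fiber of $\E$ at $(x,y)$.
\item[(b)] The set $\Sigma$ is compact, and $\pi(\Sigma)=W$.
\item[(c)] We have $\pi_*\mathcal K\cong\E$.
\end{itemize}
\end{lemma}

\begin{proof}
The support of a perfect complex is the set of points where its derived fiber is nonzero. This gives (a) and $\pi(\Sigma)=W$.

Take an affine open subset of $X\times Y$ on which $L$ and $M$ are trivial. There we represent $\E$ by a bounded complex of vector bundles, and $\lambda,\lambda^{-1}$ by chain maps. The eigenvalues of a chain map on cohomology are among its eigenvalues on the terms of the complex. So $|\theta|$ and $|\theta|^{-1}$ are bounded on $\Sigma$, locally over $X\times Y$. Since $\Sigma$ is closed, (b) follows.

For (c), consider the composition $\E\to\pi_*\pi^*\E\to\pi_*\mathcal K$. If $\mathcal H$ is a cohomology sheaf of $\E$, the corresponding cohomology sheaf of $\pi_*\pi^*\E$ is locally $\mathcal H[\theta^{\pm1}]$. On it $\theta^{-1}\lambda-1$ is injective, and $\mathcal H$ maps isomorphically onto the cokernel. Hence the composition is a quasi-isomorphism.
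\end{proof}

\subsection{The common base}
A \emph{zigzag of length $k$} from $x$ to $y$ is a sequence of points
\[
(x_1,y_1),\ (x_2,y_1),\ (x_2,y_2),\ \dots,\ (x_k,y_k)
\]
of $W$ with $x_1=x$ and $y_k=y$.

\begin{lemma}\label{base}
There are dense open sets $X^0\subset X$ and $Y^0\subset Y$, a smooth variety $B$, smooth projective fibrations $f\colon X^0\to B$ and $g\colon Y^0\to B$, and an integer $k$, such that
\[
W\cap(X^0\times Y)=W\cap(X\times Y^0)\subset X^0\times_BY^0
\]
and any $x,y$ with $f(x)=g(y)$ are joined by a zigzag of length $k$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{campana} to the family $\{W_y\}$ to obtain $f$. Each $W_y$ either misses $X^0$ or lies in a fiber of $f$. The first case occurs on the proper closed subset $q(W\cap p^{-1}(X\setminus X^0))$ of $Y$. Let $Y^0$ be its complement, and put $g(y)=f(W_y)$.

The set $W^0=W\cap(X^0\times Y^0)$ is proper and surjective, with connected fibers, over both $X^0$ and $Y^0$. Its image in $B\times Y^0$ is the graph of $g$, so $g$ is a morphism by \S\ref{fib}. Since $gq=fp$ on $W^0$, the map $g$ is a fibration. After shrinking $B$, we may assume that $B$, $f$ and $g$ are smooth.

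The pairs joined by a zigzag of length $k$ form a closed subset of $X\times Y$. These countably many subsets cover the irreducible variety $X^0\times_BY^0$, so one of them contains it.
\end{proof}

We shrink $B$ freely in what follows. By the see-saw theorem, a line bundle on $X^0$ is trivial on the fibers over a closed subset of $B$. If this subset is $B$, the bundle is trivial on $X^0$ after shrinking.

\begin{lemma}\label{matched}
Let $(L,M,\lambda)$ be a matched pair.
\begin{itemize}
\item[(a)] $L$ is torsion on every fiber of $f$, and $M$ is torsion on every fiber of $g$.
\item[(b)] Let $r\ge1$ and let $s$ be a nowhere vanishing section of $L^r$ on $X^0$. There is a nowhere vanishing section $s'$ of $M^r$ on $Y^0$ such that $\theta^r(s(x))=s'(y)$ for all $(x,y,\theta)\in\Sigma$ with $y\in Y^0$. Moreover $|s(x)|/|s'(y)|$ and its inverse are bounded on $X^0\times_BY^0$.
\end{itemize}
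\end{lemma}

\begin{proof}
(a) Let $L^\times$ and $M^\times$ be the complements of the zero sections. Given a complete algebraic subset $Q\subset M^\times$, consider
\[
\{\theta^{-1}(\eta):\ (x,y,\theta)\in\Sigma,\ \eta\in Q\cap M(y)\}\subset L^\times .
\]
This set is complete, being the image of $\Sigma\times_YQ$. We pass from $L^\times$ to $M^\times$ in the same way.

Start from one nonzero vector in $M(y)$, with $y\in Y^0$, and perform $2k-1$ such steps. The result is a complete subset of $L^\times$ whose image in $X$ is $F=f^{-1}(g(y))$. It is finite over $F$, because $L^\times\to X$ is affine. So $L$ becomes trivial on a finite normal cover of $F$. Taking norms shows that $L|_F$ is torsion. The same argument applies to $M$.

(b) For $y\in Y^0$ the support of $\E_y$ lies in $X^0$, so the endomorphisms of $\E_y|_{X^0}$ are scalars. Therefore the isomorphism
\[
\E_y\xrightarrow{\ s\ }\E_y\otimes L^r\xrightarrow{\ \lambda^r\ }\E_y\otimes M(y)^r
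\]
over $X^0$ equals $\id\otimes s'(y)$ for a unique nonzero $s'(y)\in M(y)^r$. Evaluating on an eigenvector as in Lemma \ref{spec}(a) gives $\theta^r(s(x))=s'(y)$. Thus the graph of $s'$ is the image of $\Sigma|_{Y^0}$, which is proper over $Y^0$. So $s'$ is regular by \S\ref{fib}.

By Lemma \ref{spec}(b) there is $c\ge1$ with $c^{-1}\le|s(x)|/|s'(y)|\le c$ on $W^0$. Following zigzags, we get the same bounds on $X^0\times_BY^0$ with $c^{2k-1}$ in place of $c$.
\end{proof}

Apply the lemma to the matched pair $(\omega_X,\omega_Y)$. As $B$ is not a countable union of proper closed subsets, some power of $\omega_X$ is trivial on all fibers of $f$. After shrinking $B$, the canonical bundles of these fibers all have the same order $r$, and $\omega_X^r$ has a nowhere vanishing section $\sigma$ on $X^0$. Let $\sigma'$ be the section of $\omega_Y^r$ given by (b). Its existence shows that the corresponding order for $g$ divides $r$, and by symmetry the two orders are equal. We record that, for some constant $c$,
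\begin{equation}\label{harnack}
|\sigma(x)|\le c\,|\sigma(x')|\qquad\text{whenever } f(x)=f(x').
\end{equation}

\subsection{Main result}

\begin{theorem}\label{roof}
There are a smooth projective variety $Z$ and fibrations $u\colon Z\to X$ and $v\colon Z\to Y$ such that:
\begin{itemize}
\item[(a)] $u^*\omega_X\cong v^*\omega_Y$;
\item[(b)] $v$ is smooth over $Y^0$, and for $y\in Y^0$ the map $u$ identifies $Z_y=v^{-1}(y)$ with the canonical cover of $f^{-1}(g(y))$;
\item[(c)] there is a class $\kappa\in K_0(Z)$ with $\chi(Z_y,\kappa)=1$ for $y\in Y^0$.
\end{itemize}
The statements symmetric to \textup{(b)} and \textup{(c)} hold for the fibers $Z_x$ of $u$ over $X^0$.
\end{theorem}

\begin{proof}
Use the notation of \S\ref{spectral} for the pair $(\omega_X,\omega_Y)$, and put
\[
Z^0=\{(x,y,\theta)\in P:\ (x,y)\in X^0\times_BY^0,\ \theta^r(\sigma(x))=\sigma'(y)\}.
\]
This is an \'etale cover of degree $r$ of $X^0\times_BY^0$. It is smooth and proper over $X^0$ and over $Y^0$, and its fibers are the canonical covers in (b). In particular it is irreducible.

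By Lemma \ref{matched}(b), $|\theta|^{\pm1}$ is bounded on $Z^0$. So the closure of $Z^0$ in $P$ is compact, hence finite over $X\times Y$. Let $Z$ be a projective resolution of this closure which is an isomorphism over $Z^0$. By properness, $u^{-1}(X^0)=Z^0=v^{-1}(Y^0)$. Thus $u$ and $v$ are fibrations and (b) holds. The tautological isomorphism $\theta$ gives (a).

Choose $G\in D(X)$ with $\Phi(G)\cong\OO_Y$. By Lemma \ref{spec}(c), the derived direct image of $\mathcal K\otimes\pi^*p^*G$ on $Y$ is $\OO_Y$. By Lemma \ref{matched}(b), over $Y^0$ the cohomology sheaves of this complex are supported set-theoretically on $Z^0$. Filter them by powers of the ideal of $Z^0$, and take the alternating sum of the graded pieces. This is a class in $K_0(Z^0)$ whose direct image is $[\OO_{Y^0}]$. Any extension of it to $Z$ satisfies (c). The argument for $u$ is symmetric.
\end{proof}

\section{Flat bundles and finite covers}\label{flatsec}

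\subsection{The homotopy sequence}\label{homotopy}
A multiple fiber of $v$ would allow \'etale covers of $Z$ which are trivial on the general fiber but do not come from $Y$. Theorem \ref{roof}(c) excludes this. The first half of the next proof follows \cite{ELW}. The second half is a known variant of \cite[Lemma 1.5]{No}; see \cite[\S8]{BCJW}.

\begin{lemma}\label{exact}
For $y\in Y^0$ the sequence $\pi_1(Z_y)\to\pi_1(Z)\to\pi_1(Y)\to1$ is exact. The same holds for $u$.
\end{lemma}

\begin{proof}
Let $D\subset Y\setminus Y^0$ be a prime divisor of $Y$. Let $D_i$ be the components of $v^*D$ which dominate $D$, let $m_i$ be their multiplicities, and put $m=\gcd(m_i)$. We claim that $m=1$.

Let $o\in D$ be a general point. Over a neighborhood of $o$, the map $v$ is flat and $v^*D=\sum m_iD_i$. Restrict $v$ to a general smooth curve transversal to $D$ at $o$. On the total space, the fiber over $o$ is $m\Delta$ for an effective Cartier divisor $\Delta$, and $\OO_\Delta(m\Delta)$ is trivial. The function $j\mapsto\chi(\Delta,\kappa\otimes\OO(-j\Delta))$ is polynomial and periodic, hence constant. By flatness,
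\[
1=\chi(m\Delta,\kappa)=\sum_{j=0}^{m-1}\chi(\Delta,\kappa\otimes\OO(-j\Delta))=m\,\chi(\Delta,\kappa).
\]
This proves the claim.

The homotopy sequence of the smooth fibration $Z^0\to Y^0$ is exact, and $\pi_1(Z^0)\to\pi_1(Z)$ is surjective. So the image $K$ of $\pi_1(Z_y)$ in $\pi_1(Z)$ is normal, and we obtain a surjection $\psi\colon\pi_1(Y^0)\to\pi_1(Z)/K$.

Let $\gamma$ be a small loop around $D$. A small loop around $D_i$ is trivial in $\pi_1(Z)$ and maps to a conjugate of $\gamma^{m_i}$. Hence $\psi(\gamma)^{m_i}=1$ for all $i$, and so $\psi(\gamma)=1$. The loops $\gamma$ normally generate the kernel of $\pi_1(Y^0)\to\pi_1(Y)$. Therefore $\psi$ induces a surjection $\pi_1(Y)\to\pi_1(Z)/K$. Its composition with $v_*$ is the identity, so it is an isomorphism.
\end{proof}

Let $K_u,K_v\subset\pi_1(Z)$ be the kernels of $u_*$ and $v_*$, and put
\[
N_X=u_*K_v,\qquad N_Y=v_*K_u,\qquad \Gamma=\pi_1(Z)/K_uK_v .
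\]
Then $\pi_1(X)/N_X=\Gamma=\pi_1(Y)/N_Y$. By Lemma \ref{exact}, $N_X$ is the image of $\pi_1(Z_y)\to\pi_1(X)$, for every $y\in Y^0$ and every choice of base points.

Let $X_\Gamma,Y_\Gamma,Z_\Gamma$ be the covers with group $\Gamma$. Base change of $u$ and $v$ gives $\Gamma$-equivariant fibrations $X_\Gamma\leftarrow Z_\Gamma\to Y_\Gamma$. By Theorem \ref{roof}(a) and \S\ref{fib}, pulling back to $Z_\Gamma$ yields a $\Gamma$-equivariant isomorphism of graded algebras
\begin{equation}\label{gamma}
R(X_\Gamma)\cong R(Y_\Gamma).
\end{equation}
It preserves boundedness, because any two metrics on a line bundle over the compact manifold $Z$ are comparable. In the same way, for the flat bundles attached to a finite-dimensional representation $V$ of $\Gamma$,
\begin{equation}\label{flat}
H^0(X,\omega_X^m\otimes V)\cong H^0(Y,\omega_Y^m\otimes V)\qquad\text{for all }m\in\ZZ.
\end{equation}

\subsection{Proof of Theorem \ref{C}}
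We first show that every bounded section $s$ of $\omega_{\wt X}^m$ is $N_X$-invariant. Let $y\in Y^0$, and let $j\colon\wt{Z_y}\to\wt X$ be a lift of $Z_y\to X$. The bundle $u^*\omega_X$ is trivial on $Z_y$. In such a trivialization $j^*s$ is a bounded holomorphic function. It is constant by \S\ref{BB} and Liouville's theorem, and so it is invariant under $\pi_1(Z_y)$. Therefore $\gamma^*s-s$ vanishes on the image of $j$ for all $\gamma\in N_X$. As $y$ and $j$ vary, these images cover the preimage of $X^0$. Hence $\gamma^*s=s$.

Thus $R_b(\wt X)$ is the ring of bounded forms on $X_\Gamma$, and similarly for $Y$. Part (a) now follows from \eqref{gamma}.

For (b), let $Y'$ correspond to the preimage in $\pi_1(Y)$ of the image $\Gamma'\subset\Gamma$ of $\pi_1(X')$. Then $R(X')=R_b(\wt X)^{\Gamma'}\cong R_b(\wt Y)^{\Gamma'}=R(Y')$.

For (c), let $V$ be an irreducible unitary representation of $\pi_1(X)$. A section of $\omega_X^m\otimes V$ is an equivariant $V$-valued form on $\wt X$. Its components are bounded, so it takes values in the subrepresentation $V^{N_X}$. If the section is nonzero, $V$ therefore factors through $\Gamma$. The same holds on $Y$, and \eqref{flat} completes the proof. \qed

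\section{The canonical ring of the universal cover}\label{splitsec}

\subsection{The splitting}

\begin{proposition}\label{split}
There are an integer $d=d_X\ge0$ and a biholomorphism $\wt X\cong\C^d\times X^\flat$ whose first projection $w=w_X$ has the following properties.
\begin{itemize}
\item[(a)] The map $w$ is a submersion on the preimage of every fiber of $f$.
\item[(b)] Given compact sets $C\subset\wt X$ and $C'\subset\C^d$, only finitely many $\gamma\in N_X$ satisfy $w(\gamma C)\cap C'\ne\emptyset$.
\item[(c)] If $d>0$, then $e(X)=0$.
\end{itemize}
\end{proposition}

It is enough to prove this after shrinking $B$, which changes neither $Z$ nor $N_X$.

\begin{proof}
\emph{Step 1. A finite cover.}
Let $N\subset\pi_1(X)$ be the image of the fundamental group of a fiber of $f$. It is normal, finitely generated and virtually abelian, and it contains $N_X$. Choose a characteristic subgroup $N_0\cong\ZZ^\rho$ of finite index in $N$. Let $X'\to X$ be the finite \'etale cover defined by the kernel of $\pi_1(X)\to\Aut(N_0/3N_0)$, and put $N'=N\cap\pi_1(X')\supset N_0$.

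The group $N'$ acts on $N_0$ through a finite subgroup of the level $3$ congruence subgroup of $\mathrm{GL}_\rho(\ZZ)$. That congruence subgroup is torsion-free, so $N_0$ is central in $N'$. Hence the transfer $\gamma\mapsto\gamma^{[N':N_0]}$ is a homomorphism $N'\to N_0$. It commutes with conjugation by $\pi_1(X')$, and its image has finite index.

Let $X'^0\subset X'$ be the preimage of $X^0$. Let $X'^0\to B'$ be the fibration in the Stein factorization of $X'^0\to B$, and let $F'$ be one of its fibers. The image of $\pi_1(F')$ in $\pi_1(X')$ is $N'$. So we obtain a surjection
\begin{equation}\label{transfer}
H_1(F',\QQ)\longrightarrow N_0\otimes\QQ
\end{equation}
of representations of $\pi_1(X'^0)$, and the action on the target factors through $\pi_1(X')$.

\smallskip\emph{Step 2. An abelian scheme.}
Apply \S\ref{BB} to the generic fiber of $X'^0\to B'$. After shrinking, its group $\Aut^0$ spreads out to a polarized abelian scheme $\A_1\to B'$ acting on $X'^0$. The homology local system of $\A_1$ is $H_1(F',\QQ)$. The Albanese torsor of the generic fiber has finite order, and its Albanese variety is isogenous to $\Aut^0$. So, after shrinking again, there are an integer $\ell>0$ and a $B'$-morphism $\nu\colon X'^0\to\A_1$ with
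\begin{equation}\label{nu}
\nu(t\cdot x)=\ell t+\nu(x).
\end{equation}

Let $V\subset H_1(F',\QQ)$ be the sum of the isotypic components on which $\pi_1(X'^0)$ acts through $\pi_1(X')$. By \S\ref{absch}(i), a multiple of the projector onto $V$ is an endomorphism of $\A_1$. Let $\A_2$ be its image, and let $d$ be the relative dimension of $\A_2$. Semisimplicity and \eqref{transfer} give
\begin{equation}\label{rank}
2d=\dim V\ge\rho .
\end{equation}
Composing $\nu$ with this endomorphism and changing $\ell$, we get $\nu\colon X'^0\to\A_2$ satisfying \eqref{nu} for $t\in\A_2$.

By \S\ref{absch}(ii), $\A^0=\A_2\times_{B'}X'^0$ extends to a polarized abelian scheme $\varpi\colon\A\to X'$. By \S\ref{absch}(iii), $\nu$ extends to a section of $\varpi$. Let $\cL$ be the Lie algebra bundle of $\A$, with the Hermitian metric defined by the polarization. Over $X'^0$ this Hermitian bundle is pulled back from $B'$. Differentiating the action of $\A_2$ gives a bundle map $\xi\colon\cL\to T_{X'}$ over $X'^0$.

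\smallskip\emph{Step 3. The map $\xi$ extends to $X'$.}
Consider the automorphism $\mu(t,x)=(t,t\cdot x)$ of $\A^0$. We have $\omega_\A=\varpi^*(\det\cL^\vee\otimes\omega_{X'})$, and we give this bundle the product metric. Let $\eta$ be a local generator on $B'$ of $\det\cL^\vee$. Then $\Omega=\eta^r\otimes\sigma$ generates $\omega_{\A^0}^r$ over an open subset of $B'$.

The function $\mu^*\Omega/\Omega$ is constant on the compact connected fibers of $\A^0\to B'$. Along the zero section $\mu$ is the identity and its differential is unipotent. So this function equals $1$. Consequently the Jacobian of $\mu$ satisfies
\[
|\mathrm{Jac}\,\mu|^r(t,x)=|\sigma(x)|/|\sigma(t\cdot x)|,
\]
which lies between $c^{-1}$ and $c$ by \eqref{harnack}.

We now argue as for birational maps between minimal models. Resolve the birational map $\mu$ by birational morphisms $\rho_1,\rho_2\colon\A'\to\A$, with $\A'$ smooth and $\rho_2=\mu\rho_1$. By the estimate above, the Jacobians of $\rho_1$ and $\rho_2$ vanish along the same divisors. As $\A$ is smooth, these are exactly the exceptional divisors. Thus $\mu$ extends to an isomorphism $U_1\to U_2$ between open subsets of $\A$ whose complements have codimension at least two.

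Restrict the differential of $\varpi\mu$ to the vertical tangent bundle $\varpi^*\cL$. Its operator norm is continuous on $U_1$, and at $(t,x)\in\A^0$ it equals $|\xi|(t\cdot x)$. Hence $|\xi|\circ\varpi$ is locally bounded on $U_2$. Since $\varpi$ is an open map, $|\xi|$ is locally bounded on $\varpi(U_2)$. The complement of this open set has codimension at least two. By the extension theorems of Riemann and Hartogs, $\xi$ extends holomorphically to $X'$.

\smallskip\emph{Step 4. The product structure.}
Pull everything back to $\wt X$. There $\A=\cL/\Lambda$, where $\Lambda\cong\ZZ^{2d}$ is a group of holomorphic sections of $\cL$. Choose $e_1,\dots,e_d\in\Lambda$ spanning a Lagrangian subspace for the polarization. By Riemann's bilinear relations they form a frame of $\cL$, which we use to identify $\cL$ with $\C^d\times\wt X$. The section $\nu$ lifts to a holomorphic map $\wt\nu\colon\wt X\to\C^d$. Put $w=\wt\nu/\ell$.

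For $z\in\C^d$ let $\xi_z$ be the holomorphic vector field $\xi(\sum z_ie_i)$, and let $h_z$ be the function $|\sum z_ie_i|^2$. Over $X^0$ the fields $\xi_z$ are tangent to the fibers of $f$, and the frame is locally constant along these fibers. Therefore, using \eqref{nu},
\begin{equation}\label{fields}
[\xi_z,\xi_{z'}]=0,\qquad \xi_z(h_z)=0,\qquad dw(\xi_z)=z .
\end{equation}
By continuity these identities hold on all of $\wt X$.

Since $X'$ is compact, $|\xi_z|^2$ is bounded by a constant times $h_z$. The function $h_z$ is constant along the trajectories of $\xi_z$. So each trajectory has bounded speed for a complete metric, and $\xi_z$ is complete. We obtain a holomorphic action of $\C^d$ on $\wt X$ with $w(z\cdot x)=z+w(x)$. Put $X^\flat=w^{-1}(0)$. The action map $\C^d\times X^\flat\to\wt X$ is then a biholomorphism, and (a) follows from \eqref{fields}.

\smallskip\emph{Step 5. Proof of \textup{(b)}.}
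The group $N'$ acts trivially on $\Lambda$, because $\A$ is constant along $F'$. So there is a homomorphism $\delta\colon N'\to\Lambda$ with
\[
\wt\nu(\gamma x)=\wt\nu(x)+\delta(\gamma)(x)\qquad(\gamma\in N',\ x\in\wt X).
\]
Its composition with $\pi_1(F')\to N'$ is the map on fundamental groups induced by $\nu|_{F'}$. By \eqref{nu}, the image of $\delta$ contains $\ell\Lambda$. Since $N'$ is virtually $\ZZ^\rho$, it follows from \eqref{rank} that $\delta$ has finite kernel.

The isomorphism $\Lambda\otimes\mathbb R\to\C^d$ given by evaluation at $x$ depends continuously on $x$. Hence $|\delta(\gamma)(x)|\to\infty$ as $\gamma$ leaves the finite subsets of $N'$, uniformly for $x$ in a compact set. This proves (b) with $N'$ in place of $N_X$. Since $N'$ has finite index in $N\supset N_X$, it proves (b).

\smallskip\emph{Step 6. Proof of \textup{(c)}.}
By \eqref{fields}, $\xi$ embeds $\cL$ as a subbundle of $T_{X'}$. So the top Chern class of $X'$ is a multiple of $c_d(\cL)$. It is well known that $c_d(\cL)$ vanishes in rational cohomology when $d>0$, and we recall why.

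Let $\zeta$ be the class of the zero section of $\A$, and let $[2]$ be multiplication by two. We have $[2]_*\zeta=\zeta$ and $[2]_*[2]^*=4^d$. Hence $[2]_*$ is bijective on $H^*(\A,\QQ)$ and $[2]^*\zeta=4^d\zeta$. Restricting to the zero section gives $c_d(\cL)=4^dc_d(\cL)$. Thus $e(X')=0$, and so $e(X)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Apply Proposition \ref{split} to both $X$ and $Y$. Let $\widehat Z\to Z$ be the cover corresponding to $K_u\cap K_v$, and let $\wt u\colon\widehat Z\to\wt X$ and $\wt v\colon\widehat Z\to\wt Y$ be lifts of $u$ and $v$. We claim that
\[
\widehat u=(\wt u,\ w_Y\wt v)\colon\widehat Z\longrightarrow\wt X\times\C^{d_Y}
\]
is a fibration.

The group $K_u/(K_u\cap K_v)\cong N_Y$ acts on $\widehat Z$, and $\wt v$ is equivariant for this action. The quotient is $Z\times_X\wt X$, which is proper over $\wt X$. So the preimage under $\wt u$ of a compact set has the form $N_Y\cdot C$ with $C$ compact. By Proposition \ref{split}(b), $\widehat u$ is proper.

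Let $\wt x\in\wt X$ lie over $x\in X^0$. Then $\wt u^{-1}(\wt x)$ is an $N_Y$-cover of $Z_x$. It is connected, because $\pi_1(Z_x)$ surjects onto $K_u$ by Lemma \ref{exact}. By Theorem \ref{roof}(b), $\wt v$ maps it by a local isomorphism to the preimage of a fiber of $g$. Proposition \ref{split}(a) now shows that $\wt u^{-1}(\wt x)\to\C^{d_Y}$ is a proper submersion. It is therefore a trivial differentiable bundle with connected total space, and its fibers are nonempty and connected. The claim follows from \S\ref{fib}.

Symmetrically, $(\wt v,w_X\wt u)\colon\widehat Z\to\wt Y\times\C^{d_X}$ is a fibration. By Sard's theorem we can choose a regular value $(z,z')$ of $(w_X\wt u,w_Y\wt v)$. Let $Z^\flat$ be the fiber over it. The two fibrations restrict to fibrations from $Z^\flat$ onto $w_X^{-1}(z)\cong X^\flat$ and onto $w_Y^{-1}(z')\cong Y^\flat$. These two submanifolds have trivial normal bundles, so Theorem \ref{roof}(a) gives part (a).

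Part (b) follows from \S\ref{fib}, applied to the fibrations in (a) and to their products with $\C^{d_X+d_Y}$.

Suppose that $e(X)\neq0$. Then $e(Y)\ne0$, so $d_X=d_Y=0$ by Proposition \ref{split}(c). By Proposition \ref{split}(b), $N_X$ and $N_Y$ are finite. Now $Z^\flat=\widehat Z$, and the isomorphism $R(\wt X)\cong R(\wt Y)$ is $\pi_1(Z)$-equivariant. The subgroup $K_u$ acts trivially on the left and $K_v$ acts trivially on the right. So the action factors through $\Gamma$, which proves (c). \qed

\subsection{Proof of Theorem \ref{B}}\label{proofB}
Suppose that $\wt X$ has a reduction $\wt X\to S'$. Let $X^\flat\xrightarrow{s}S\to S'$ be the Stein factorization of its restriction to $\{0\}\times X^\flat$. The space $S$ is normal and finite over $S'$. So $s$ is a reduction, and $S$ is Stein if $S'$ is.

The composition $Z^\flat\to X^\flat\to S$ contracts every compact connected analytic subset, in particular every fiber of $Z^\flat\to Y^\flat$. It therefore factors through a map $t\colon Y^\flat\to S$, which is again a reduction. Then $\id\times s$ and $\id\times t$ are the reductions of $\wt X$ and $\wt Y$. By symmetry this proves (a).

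By Theorem \ref{A}(a) and \S\ref{fib}, $\cR(s)$ and $\cR(t)$ are direct images of the same graded algebra on $Z^\flat$. By flat base change, $\cR(r_X)$ and $\cR(r_Y)$ are their pullbacks. This proves (b). \qed

\section{The relative canonical ring of the Albanese map}\label{albsec}

\subsection{Comparison with the Rouquier isomorphism}
Let $G_X\subset\Pic^0X$ consist of the points whose unitary character is trivial on $N_X$. For any $y\in Y^0$, this is the kernel of $\Pic^0X\to\Pic^0Z_y$, so it is a closed subgroup. By Theorem \ref{roof}(b), $\alpha\in G_X$ if and only if $P_\alpha$ is a power of $\omega_X$ on one, or equivalently on every, fiber of $f$. Define $G_Y$ in the same way.

\begin{lemma}\label{rouq}
The Rouquier isomorphism restricts to an isomorphism $G_X\cong G_Y$, and $u^*P_\alpha\cong v^*Q_{\varphi(\alpha)}$ for all $\alpha\in G_X$.
\end{lemma}

\begin{proof}
Let $\alpha\in G_X$ and write $\varphi(\id,\alpha)=(h,\beta)$. After shrinking $B$, the bundle $\omega_X^m\otimes P_\alpha$ has a nowhere vanishing section $s$ on $X^0$ for some $m$. For $y\in Y^0$, formula \eqref{ps} gives
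\[
\E_{h^{-1}(y)}\cong\E_y\otimes P_\alpha\cong\E_y\otimes\omega_X^{-m}\cong\E_y .
\]
Hence $h=\id$, and $(\omega_X^m\otimes P_\alpha,\ \omega_Y^m\otimes Q_\beta)$ is a matched pair.

Let $s'$ be the section given by Lemma \ref{matched}(b). By Theorem \ref{roof}(a), $v^*s'/u^*s$ is a section of $v^*Q_\beta\otimes u^*P_\alpha^{-1}$ on $Z^0$. It is bounded, and so is its inverse. It therefore extends to a trivialization on $Z$. In particular $\beta\in G_Y$. The symmetric argument gives $\varphi^{-1}(G_Y)\subset G_X$.
\end{proof}

Let $A$ be the dual of the identity component $G_X^0\cong G_Y^0$. Let $p_X$ and $p_Y$ be dual to its two inclusions; they have connected kernels. Put $c_X=p_Xa_X$ and $c_Y=p_Ya_Y$. We normalize the Albanese maps, and rigidify all $P_\alpha$ and $Q_\beta$, at the images of one point of $Z$. Then $c_Xu=c_Yv$, and the isomorphisms of Lemma \ref{rouq}, normalized at that point, are multiplicative in $\alpha$. Pushing forward from $Z$, we get isomorphisms
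\begin{equation}\label{U}
\U_{m,\alpha}:=c_{X*}(\omega_X^m\otimes P_{-\alpha})\cong c_{Y*}(\omega_Y^m\otimes Q_{-\varphi(\alpha)})
\qquad(m\in\ZZ,\ \alpha\in G_X)
\end{equation}
which are compatible with products. Since $G_X^0$ is divisible, it has a finite complement $H$ in $G_X$. Let $\U$ be the sum of the sheaves $\U_{m,\alpha}$ over $\ZZ\times H$.

\subsection{Proof of Theorem \ref{D}}
Following \cite{PS}, let $T_X$ be the image of the map $\Pic^0Y\to\Aut^0X$ induced by $\varphi^{-1}$. By \eqref{ps}, the abelian variety $T_X$ preserves each $W_y$. Since $c_X$ is constant on $W_y$ for $y\in Y^0$, the group $T_X$ acts on $\Alb X$ through a homomorphism $T_X\to\ker p_X$. Its kernel $\Delta$ is finite, by the theorem of Nishi and Matsumura that $\Aut^0X\to\Alb X$ has affine kernel (see \cite[\S2]{PS}).

If $\beta$ lies in the kernel of $\Pic^0Y\to T_X$, then $Q_\beta$ belongs to a matched pair. By Lemma \ref{matched}(a) it is torsion on the fibers of $g$. Hence the identity component of this kernel is contained in $G_Y$, and by Lemma \ref{rouq} it equals $G_Y^0$. So $T_X$ is isogenous to $\ker p_Y$, and $\dim\ker p_Y\le\dim\ker p_X$. By symmetry equality holds. Thus $T_X\to\ker p_X$ is an isogeny, and the two kernels are isogenous.

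The sheaf $\mathcal F=a_{X*}\omega_X^m$ is $T_X$-equivariant, so it is the sum of its eigensheaves under $\Delta$. Write $\Alb X=(T_X\times A')/\Delta'$, with $A'$ an abelian subvariety and $\Delta'\supset\Delta$ finite. Characters of $\Delta$ extend to $\Delta'$. So every character of $\Delta$ is realized by a $T_X$-linearized torsion line bundle on $\Alb X$. After twisting by the inverse of such a bundle, an eigensheaf becomes $\ker p_X$-equivariant and descends to $A$. Therefore $\mathcal F$ is a sum of sheaves of the form $p_X^*\mathcal G\otimes P_\alpha$.

If $\mathcal G\ne0$, then $c_{X*}(\omega_X^m\otimes P_{-\alpha})\neq0$. The restriction of $\omega_X^m\otimes P_{-\alpha}$ to a general fiber of $f$ then has a nonzero section. It is numerically trivial, hence trivial. So $\alpha\in G_X$, and after modifying $\mathcal G$ we may take $\alpha\in H$. Since $\mathbf Rp_{X*}P_\alpha=0$ for $0\ne\alpha\in H$, the natural map
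\[
\bigoplus_{\alpha\in H}p_X^*\U_{m,\alpha}\otimes P_\alpha\longrightarrow a_{X*}\omega_X^m
\]
is an isomorphism. These maps respect products. The same holds for $Y$, and \eqref{U} finishes the proof. \qed

\smallskip
The last argument also shows that $G_X$ contains all the loci $V^0(\omega_X^m)$. So, when $X$ has non-negative Kodaira dimension, the Albanese--Iitaka variety of \cite{CLP} is a quotient of $A$. Pushing \eqref{U} forward to that quotient recovers \cite[Theorems A, B(a) and C(b)]{CLP}.

\section{Further results, variants, questions}

\subsection{Semisimple monodromy}
Let $\varrho$ be a representation of $\pi_1(X)$ with Zariski dense image in a connected semisimple group with trivial center. The Zariski closure of $\varrho(N_X)$ is normal and virtually abelian, hence trivial. So $\varrho$ factors through $\Gamma$, and \eqref{flat} applies to it. The covers of $X$ and $Y$ with group $\varrho(\Gamma)$ receive fibrations from the corresponding cover of $Z$. They therefore have the same canonical ring, and the argument of \S\ref{proofB} gives Theorem \ref{B} for them with no Euclidean factors.

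\subsection{Equivalences need not commute with flat bundles}\label{enriques}
Let $X=(S\times C)/\iota$, where $\iota$ acts by an Enriques involution on a K3 surface $S$ and by the hyperelliptic involution on a curve $C$ of genus at least two. Let $L$ be the $2$-torsion line bundle of the double cover. Then $H^0(X,\omega_X^m\otimes L)\ne0$ for large $m$.

A Weierstrass point of $C$ gives an Enriques surface $D\subset X$ with normal bundle $L|_D\cong\omega_D$. So $\OO_D$ is a spherical object, and its twist $T$ satisfies $T(\OO_D)\cong\OO_D[-2]$. Since $\mathrm{Hom}(\OO_D,\OO_D\otimes L)=0$, the sheaf $\OO_D\otimes L$ injects into $\mathcal H^0(T(\OO_D\otimes L))$. Hence $T$ does not carry tensoring by $L$ to tensoring by any line bundle.

\subsection{Relative canonical models}
Theorem \ref{D} does not identify the relative canonical models, even modulo isogeny. Let $C\to C_0$ be a ramified cyclic cover of degree $5$ of a curve of genus at least three without automorphisms. Let $E$ be an elliptic curve with $\Aut(E,0)=\{\pm1\}$, and let $t\in E$ have order $5$. For $j=1,2$ put $X_j=(C\times E)/(\ZZ/5)$, where the generator translates $E$ by $jt$.

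The generic fibers of $X_j\to C_0$ have classes $\tau$ and $2\tau$ in the Weil--Ch\^atelet group, with $\tau$ of order $5$. So $X_1$ and $X_2$ are derived equivalent by \cite{Br}. They are not birational, because $2\tau\ne\pm\tau$. Their Albanese maps are finite, so each surface is its own relative canonical model.

These surfaces are not uniruled, and $\tau\ne0$. Passing to maximal rationally connected quotients, we see that $X_1$ is stably birational neither to $X_2$ nor to a product with a positive-dimensional abelian factor. By \cite{LL}, sending a smooth projective variety to its stable birational class defines a homomorphism from $K_0(\mathrm{Var}/\C)$ to the free abelian group on these classes. The coefficient of $X_1$ vanishes on the ideal generated by differences of isogenous abelian varieties. Hence $[X_1]\ne[X_2]$ modulo this ideal.

This contradicts \cite[Theorem D(a)]{CLP} as stated. Its proof uses multiplicativity of classes along a bundle of abelian varieties which need not be Zariski locally trivial. Theorems A--C of that paper are not affected.

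\subsection{The Euclidean factors}\label{question}
Is $d_X=d_Y$ always true? If so, Theorem \ref{A} would give $R(\wt X)\cong R(\wt Y)$ with no hypothesis on $e(X)$. When $\omega_X$ is torsion, Theorem \ref{B} shows that $d_X-d_Y$ is the difference between the dimensions of the abelian factors in the Beauville--Bogomolov decompositions of $X$ and $Y$. Its vanishing is part of \cite[Question 0.2]{HN}, and the case of Calabi--Yau threefolds is singled out in \cite{Sch}. Our method does not decide this question.

\end{document}
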